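\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\MIN}{MIN}
\DeclareMathOperator{\MAX}{MAX}
\DeclareMathOperator{\ball}{Ball}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\vr}{\varepsilon}
\newcommand{\blk}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title[Duality and generation]{On Duality and Generation in Matricial Order Operator Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

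\begin{abstract}
We sharpen the duality theory of matricial order operator spaces due to Araiza and Oikhberg. Normality and generation are shown to be dual on each matrix level separately, with equal constants, and all sequences of such constants are determined. We give a necessary and sufficient condition for the dual of the minimal structure on $X$ to be maximal, and prove that this happens for every order on $X$ if and only if $X$ is reflexive. The description of Banach lattices with a generating minimal structure is extended to arbitrary closed wedges in B-convex spaces, and is shown to fail for a cone in $L_\infty$. For lattices we find the optimal constants in this description, and we compute the generation constants of $\MIN(L_p)$ exactly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the interaction of norm and order in operator spaces. Our aim is to find how far the known duality theorems for such spaces extend, and which constants they hold with.

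For ordered Banach spaces, it is classical that normality of the positive wedge is dual to generation \cite{AT}. On the matricial side, Schreiner \cite{Sch} proved that the conjunction of these two properties, with constant $1$, passes to the dual. Ng \cite{Ng} characterized dualizable operator systems by a uniform generation property. Humeniuk, Kennedy and Manor \cite{HKM} showed that generation passes from the first matrix level to the others, but that the constants may be unbounded.

Our starting point is the work of Araiza and Oikhberg \cite{AO}, which contains three principal results.
\begin{enumerate}
\item[(I)] $C$-matricial normality and $C$-matricial generation are dual to each other \cite[Propositions 6.7 and 6.10]{AO}.
\item[(II)] The dual of a maximal structure is minimal. The dual of the minimal structure on $X$ is maximal, provided that the wedge of $X$ is generating \cite[Propositions 7.17 and 7.18]{AO}. (For order unit spaces, see \cite{PTT}; for dual pairs of operator systems, see \cite{DN}.)
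\item[(III)] The minimal structure on a Banach lattice is matricial generating precisely when the lattice is lattice isomorphic to an AM-space \cite[Proposition 9.4]{AO}.
\end{enumerate}
We strengthen all three, after collecting the definitions in Section~\ref{s:def}.

Statement (I) compares suprema over all matrix levels. In Section~\ref{s:dual} we show that the two constants agree on each level. We also show that the sequences $(c_n)$ of constants which occur are, in the nondegenerate case, exactly those with $c_1\ge1$, $c_n$ nondecreasing, and $c_n/n$ nonincreasing.

In Section~\ref{s:minmax} we replace the hypothesis of (II) by a necessary and sufficient condition. It is satisfied if the wedge has a closed span, and also if its unit ball is weakly compact. One would like to drop the hypothesis altogether. This is possible on reflexive spaces and on no others: every non-reflexive space carries a normal cone for which the duality fails for $2\times2$ matrices (Theorem~\ref{t:reflexive}).

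Section~\ref{s:gen} removes the lattice structure from (III). The natural conjecture is that $\MIN(X)$ is matricial generating if and only if finite subsets of the unit ball have upper bounds of uniformly bounded norm. We prove this for every closed wedge in a B-convex space (Theorem~\ref{t:Bconvex}), and disprove it in general. The counterexample shows that the B-convex spaces form the largest class, stable under quotients and ultrapowers, on which the conjecture holds. We do not have a description of the ordered spaces with a generating minimal structure which is valid without any hypothesis.

In Section~\ref{s:lattice} we return to lattices. There we prove (III) with optimal constants, and determine the generation constant of each level: up to a factor of $12$ for all lattices, and exactly for $L_p$.

The following notation is used throughout.

$\bullet$ As in \cite{AO}, $X^\flat$ is the dual of $X$, the symbol $*$ is reserved for involutions, and $X_h$ is the hermitian part of $X$. The closed unit ball is $\ball(X)$.

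$\bullet$ $M_n(X)$ is the space of $n\times n$ matrices over $X$. For $x\in M_n(X)$ and $f\in X^\flat$, we put $f(x)=(f(x_{ij}))\in M_n$ and $\tau x=n^{-1}\sum_i x_{ii}\in X$.

$\bullet$ Vectors $\xi\in\C^n$ are columns, and $|\xi|_2$ is the Euclidean norm. For a scalar matrix $a$, $\|a\|_2$ is the Hilbert--Schmidt norm.

\section{Matricial order: definitions and known facts}\label{s:def}

A \emph{matricial order operator space} is an operator space $X$ with an involution which is isometric on each $M_n(X)$, and with closed wedges $M_n(X)^+\subset M_n(X)_h$ which are stable under direct sums and under the maps $x\mapsto axa^*$ ($a$ a rectangular scalar matrix). For $u,u_1,u_2\in M_n(X)$ we write
\[
u\prec(u_1,u_2)\quad\text{if}\quad \blk{u_1}{u}{u^*}{u_2}\in M_{2n}(X)^+ .
\]

\begin{defn}
The \emph{normality} and \emph{generation constants} of level $n$ are
\begin{align*}
\nu_n(X)&=\sup\big\{\|u\|: u\prec(u_1,u_2),\ u_1,u_2\in\ball(M_n(X))\big\},\\
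\gamma_n(X)&=\sup_{u\in\ball(M_n(X))}\ \inf\big\{\|u_1\|\vee\|u_2\|:u\prec(u_1,u_2)\big\}.
\end{align*}
They take values in $[0,\infty]$. Let $\nu(X)=\sup_n\nu_n(X)$ and $\gamma(X)=\sup_n\gamma_n(X)$.
\end{defn}

The space $X$ is \emph{$C$-matricial normal} if $\nu(X)\le C$, and \emph{$C$-matricial generating} if $\gamma(X)\le C$. We omit $C$ when its finite value does not matter. By \cite[Lemma 4.11]{AO}, $\gamma(X)\le C$ if and only if for all $n$, $x\in M_n(X)_h$ and $\vr>0$ there is $v\ge\pm x$ with $\|v\|\le C\|x\|+\vr$.

The dual $X^\flat$ has its operator space structure, and $M_n(X^\flat)^+$ consists of the hermitian completely positive maps $X\to M_n$. Equivalently \cite[Remark 6.2]{AO}, this is the wedge in $M_n(X^\flat)_h$ dual to $M_n(X)^+$ under the pairing $\langle f,x\rangle=\sum_{i,j}f_{ij}(x_{ij})$.

An \emph{ordered Banach space} is a complex Banach space $X$ with an isometric involution and a closed wedge $X^+\subset X_h$. Then $(X^\flat)_h=(X_h)^\flat$ isometrically. The space $\MIN(X)$ has the norms
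\[
\|x\|=\sup_{|\xi|_2,|\eta|_2\le1}\|\eta^*x\xi\|=\sup_{f\in\ball(X^\flat)}\|f(x)\|.
\]
A hermitian $x$ is positive in $\MIN(X)$ if $\xi^*x\xi\in X^+$ for all $\xi$, or equivalently, if $f(x)\ge0$ for all $f\in X^{\flat+}$. The space $\MAX(X)$ has the maximal operator space norms. Its $n$-th wedge is the norm closure of the set of finite sums $\sum a_i\otimes x_i$, with $a_i\in M_n^+$ and $x_i\in X^+$ \cite[Lemma 7.10]{AO}. One always has
\begin{equation}\label{e:maxdual}
\MAX(X)^\flat=\MIN(X^\flat)
\end{equation}
\cite[Proposition 7.17]{AO}. The spaces $\MIN(X)^\flat$ and $\MAX(X^\flat)$ always have the same norms \cite[Section 3.3]{ER}.

We shall use an elementary fact about hermitian scalar matrices:
\begin{equation}\label{e:trace}
\text{if }\pm B\le A\text{ and }U=U^*=U^{-1},\text{ then }\tau(UB)\le\tau A.
\end{equation}
Indeed, $2\tau(A-UB)=\tau((I+U)(A-B))+\tau((I-U)(A+B))\ge0$.

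\section{Duality on a fixed matrix level}\label{s:dual}

\begin{thm}\label{t:level}
Suppose $X$ is a matricial order operator space, and $n\in\N$. Then $\gamma_n(X^\flat)=\nu_n(X)$. If $X$ is complete, then also $\nu_n(X^\flat)=\gamma_n(X)$.
\end{thm}

The argument of \cite{AO} uses matricial polars and hermitian dilations, and so moves between levels. To stay on one level we use the trace class norm
\[
\|u\|_1=\inf\big\{\|a\|_2\|y\|\|b\|_2: u=ayb,\ y\in M_r(X),\ r\in\N\big\},\qquad u\in M_n(X).
\]
Under the pairing above, the dual of $(M_n(X),\|\cdot\|_1)$ is $M_n(X^\flat)$, and the dual of $M_n(X)$ is $(M_n(X^\flat),\|\cdot\|_1)$, isometrically \cite[Lemma 4.1.1]{ER}.

\begin{lem}\label{l:trace}
If $C=\nu_n(X)<\infty$ and $u\prec(u_1,u_2)$ in $M_n(X)$, then $2\|u\|_1\le C(\|u_1\|_1+\|u_2\|_1)$.
\end{lem}

\begin{proof}
We first recall a symmetric factorization (cf.\ \cite{Sch,JN}). Suppose $x=x^*$ and $\|x\|_1<t$. Write $x=ayb$, with $\|y\|\le1$ and $\|a\|_2^2,\|b\|_2^2<t$. For the block row $d=2^{-1/2}(a\ \ b^*)$ we have
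\[
x=d\blk{0}{y}{y^*}{0}d^*.
\]
If $\vr>0$ is small, then $c=(dd^*+\vr I)^{1/2}$ satisfies $\|c\|_2^2<t$ and $\|c^{-1}xc^{-1}\|\le1$.

Given $t_i>\|u_i\|_1$, choose such a matrix $c_i$ for $u_i$. Then
\[
c_1^{-1}uc_2^{-1}\prec(c_1^{-1}u_1c_1^{-1},\,c_2^{-1}u_2c_2^{-1}),
\]
so $\|c_1^{-1}uc_2^{-1}\|\le C$. Hence $\|u\|_1\le C\sqrt{t_1t_2}\le C(t_1+t_2)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:level}]
The easy inequalities are obtained as in \cite[Proposition 6.7]{AO}. Suppose $u\prec(u_1,u_2)$ in $M_n(X)$ and $f\prec(f_1,f_2)$ in $M_n(X^\flat)$. Denote by $f\cdot u\in M_{n^2}$ the matrix $(f_{kl}(u_{ij}))$. Pairing the two block matrices and compressing gives $f\cdot u\prec(f_1\cdot u_1,f_2\cdot u_2)$. Thus
\[
\|f\cdot u\|\le(\|f_1\|\vee\|f_2\|)(\|u_1\|\vee\|u_2\|).
\]
By Smith's lemma and its dual form, $M_n(X)$ and $M_n(X^\flat)$ norm each other through $f\cdot u$. Therefore $\nu_n(X)\le\gamma_n(X^\flat)$ and $\nu_n(X^\flat)\le\gamma_n(X)$.

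Now let $C=\nu_n(X)<\infty$ and $f\in\ball(M_n(X^\flat))$. The set
\[
A=\Big\{\blk{g_1}{f}{f^*}{g_2}: g_i\in M_n(X^\flat)_h,\ \|g_i\|\le C\Big\}
\]
is convex and weak$^*$ compact. Suppose it misses the weak$^*$ closed wedge $M_{2n}(X^\flat)^+$. By separation and the bipolar theorem, there is $w\in M_{2n}(X)^+$ with $\sup_{g\in A}\langle g,w\rangle<0$. The blocks of $w$ satisfy $u\prec(u_1,u_2)$, and the supremum equals
\[
C\|u_1\|_1+C\|u_2\|_1+2\Re\langle f,u\rangle .
\]
This is nonnegative by Lemma~\ref{l:trace}, a contradiction. So $\gamma_n(X^\flat)\le C$.

Finally, let $X$ be complete, $C=\nu_n(X^\flat)<\infty$, and $u\in\ball(M_n(X))$. Form the analogous set $A\subset M_{2n}(X)_h$. The same computation, with Lemma~\ref{l:trace} applied to $X^\flat$, shows that $A$ is at distance zero from $M_{2n}(X)^+$. Thus for $0<\vr<1$ there is $v\prec(v_1,v_2)$ with $\|u-v\|\le\vr$ and $\|v_i\|\le C+\vr$. Apply this to $(u-v)/\vr$, continue, and sum the resulting series. We obtain $u\prec(u_1,u_2)$ with $\|u_i\|\le(C+\vr)/(1-\vr)$.
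\end{proof}

Next we determine all relations between different levels.

\begin{thm}\label{t:range}
For a sequence $(c_n)$ of real numbers, the following are equivalent.
\begin{enumerate}
\item $c_n=\nu_n(X)$ for all $n$, for some $X$ with $X^+\ne\{0\}$.
\item $c_n=\gamma_n(X)$ for all $n$, for some complete $X$ with $X^+\ne X_h$.
\item $c_1\ge1$, $(c_n)$ is nondecreasing, and $(c_n/n)$ is nonincreasing.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{t:level} gives (1)$\Leftrightarrow$(2).

(1)$\Rightarrow$(3). Since $u\prec(u,u)$ for $u\in X^+$, we have $c_1\ge1$. Padding by zeros shows that $(c_n)$ is nondecreasing. Let $k\le n$ and $u\prec(u_1,u_2)$, with $u_i\in\ball(M_n(X))$. For $k$-element sets $S,T\subset\{1,\dots,n\}$, the submatrices satisfy $u_{ST}\prec((u_1)_{SS},(u_2)_{TT})$, so $\|u_{ST}\|\le c_k$. Embed the operator space $X$ into $B(H)$, and choose $S,T$ uniformly and independently. For unit vectors $\xi,\eta\in H^n$,
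\[
|\langle u\xi,\eta\rangle|=\frac{n^2}{k^2}\,|\E\langle u_{ST}\xi_T,\eta_S\rangle|
\le\frac{n^2}{k^2}\,c_k\,\E\|\xi_T\|\,\E\|\eta_S\|\le\frac nk\,c_k .
\]

(3)$\Rightarrow$(1). On the $C^*$-algebra $\mathcal A=\prod_m M_2(M_m)$, consider the involution-preserving map $\Theta$ which acts on the $m$-th factor by
\[
\blk abcd\mapsto\frac{c_m}{m}\blk0{b^T}{c^T}0 .
\]
The $n$-th amplification of the transposition of $M_m$ has norm $\min(m,n)$ \cite{Tom}. Hence the $n$-th amplification $\Theta_n$ has norm $\sup_m c_m\min(m,n)/m=c_n$. Let $X$ be $\mathcal A$ with its usual cones and the norms $\|x\|'=\|x\|\vee\|\Theta_nx\|$. Since $\|x\|\le\|x\|'\le c_n\|x\|$ on $M_n(X)$, we get $\nu_n(X)\le c_n$. Conversely, $u\prec(I,I)$ whenever $\|u\|\le1$, and $\|I\|'=1$. So $\nu_n(X)\ge\|\Theta_n\|=c_n$.
\end{proof}

\section{Duality of minimal and maximal structures}\label{s:minmax}

Throughout this section $X$ is an ordered Banach space, and $P_n=M_n(\MIN(X))^+$. Clearly
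\begin{equation}\label{e:incl}
M_n(\MAX(X^\flat))^+\subset M_n(\MIN(X)^\flat)^+ .
\end{equation}
The identity $\MIN(X)^\flat=\MAX(X^\flat)$ means that equality holds here for every $n$.

\begin{defn}
For $x\in M_n(X)_h$ let $\delta(x)=\sup_{|\xi|_2=1}\dist(\xi^*x\xi,X^+)$. A sequence $(x_k)$ in $M_n(X)_h$ is \emph{almost positive} if it is bounded and $\delta(x_k)\to0$.
\end{defn}

\begin{thm}\label{t:criterion}
Equality holds in \eqref{e:incl} if and only if the convex hull of every almost positive sequence in $M_n(X)_h$ is at distance zero from $P_n$. Moreover, $\MIN(X)^\flat=\MAX(X^\flat)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $X^+-X^+$ is closed;
\item[(b)] $\ball(X)\cap X^+$ is weakly compact.
\end{enumerate}
\end{thm}

We need a description of the maximal wedge over a dual space.

\begin{lem}\label{l:max}
A hermitian $\Phi\in M_n(X^\flat)$ lies outside $M_n(\MAX(X^\flat))^+$ if and only if $\sup_k\langle\Phi,x_k\rangle<0$ for some almost positive sequence $(x_k)$.
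\end{lem}

\begin{proof}
$M_n(\MAX(X^\flat))^+$ is the norm closed wedge generated by the functionals $x\mapsto f(\xi^*x\xi)$, with $f\in X^{\flat+}$. Thus each of its elements $\Phi$ satisfies $\liminf_k\langle\Phi,x_k\rangle\ge0$ on almost positive sequences.

Conversely, suppose that no sequence as in the statement exists, and fix $\vr>0$. There is $\theta>0$ such that $\langle\Phi,x\rangle\ge-\vr$ whenever $\|x\|\le1$ and $\delta(x)\le3\theta$. Let $\xi_1,\dots,\xi_m$ be a $\theta$-net in the unit sphere of $\C^n$. Then $\delta(x)\le\max_j\dist(\xi_j^*x\xi_j,X^+)+2\theta\|x\|$. Put $L=\|\Phi\|/\theta$, where $\Phi$ is normed as a functional on $M_n(\MIN(X))_h$. For $\|x\|=1$, the last maximum is either at most $\theta$ or larger than $\theta$, and in both cases
\[
-\langle\Phi,x\rangle\le\vr\|x\|+L\sum_j\dist(\xi_j^*x\xi_j,X^+).
\]
By homogeneity this holds for all hermitian $x$.

Apply the Hahn--Banach theorem on $M_n(X)_h\oplus X_h^m$, with the sublinear functional $\vr\|x\|+L\sum_j\dist(z_j,X^+)$. It gives
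\[
-\langle\Phi,x\rangle=\Psi(x)+\sum_jg_j(\xi_j^*x\xi_j),
\]
where $\|\Psi\|\le\vr$ and $g_j\le L\dist(\cdot,X^+)$. Each $-g_j$ is bounded and positive. Hence $\Phi$ is within $\vr$ of the maximal wedge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:criterion}]
The convex hull of $(x_k)$ is at positive distance from $P_n$ if and only if some $\Phi$ is nonnegative on $P_n$ and satisfies $\sup_k\langle\Phi,x_k\rangle<0$. So the first assertion follows from Lemma~\ref{l:max}.

Let $(x_k)$ be almost positive. We show that $\dist(x_k,P_n)\to0$ in case (a), and that a subsequence converges weakly to a point of $P_n$ in case (b). Either conclusion implies the criterion, and neither is affected by adding a null sequence.

Choose unit vectors $\xi_l$ so that the matrices $\xi_l\xi_l^*$ form a basis of $(M_n)_h$, and let $(a_l)$ be the dual basis for the trace pairing. Every $x$ equals $\sum_la_l\otimes\xi_l^*x\xi_l$. After adding a null sequence, we may therefore assume that $x_k=\sum_la_l\otimes p_{kl}$, where $(p_{kl})$ is a bounded family in $X^+$. In case (b), a subsequence of $(x_k)$ converges weakly. Its limit is in $P_n$, because $\delta$ is convex and continuous.

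In case (a), the Krein--\v Smulian theorem \cite{AT} gives a constant $C$ such that every $e\in X^+-X^+$ is a difference of positive elements of norm at most $C\|e\|$. Write $x[b]=(\tr\otimes I)(bx)$, so that $x[\xi\xi^*]=\xi^*x\xi$. Fix $\theta\in(0,1)$. The matrices $(1-\theta)\xi\xi^*+\theta I/n$, with $|\xi|_2=1$, form a compact subset of the relative interior of the set of density matrices. They therefore lie in the convex hull of finitely many density matrices $b_1,\dots,b_m$.

By convexity, $\dist(x_k[b_j],X^+)\le\delta(x_k)$. Also, $x_k[b_j]\in X^+-X^+$. Decomposing the $m$ errors and adding their negative parts, we find $y_k\in X^+$ such that $\|y_k\|\to0$ and $x_k[b_j]+y_k\ge0$ for all $j$. Consequently
\[
(1-\theta)x_k+I\otimes(\theta\,\tau x_k+y_k)\in P_n .
\]
Thus $\limsup_k\dist(x_k,P_n)\le2\theta\sup_k\|x_k\|$, and $\theta$ is arbitrary.
\end{proof}

We now identify the spaces on which no hypothesis on the order is needed.

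\begin{thm}\label{t:reflexive}
Suppose $X$ is a complex Banach space with an isometric involution. Then $\MIN(X)^\flat=\MAX(X^\flat)$ for every closed wedge $X^+\subset X_h$ if and only if $X$ is reflexive.

If $X$ is not reflexive, there is a closed cone $X^+$ with a bounded base (hence normal) for which the inclusion \eqref{e:incl} is strict for every $n\ge2$. If $X$ is also separable, we can make $X^+-X^+$ dense in $X_h$.
\end{thm}

The next lemma adds a second system of vectors and functionals to the triangular system in James' criterion for reflexivity \cite{Jam}.

\begin{lem}\label{l:james}
Suppose $Y$ is a separable non-reflexive real Banach space, and $(d_k)$ is dense in $Y$. There exist $R>0$, vectors $y_k,w_k\in Y$, and functionals $\psi_m,h_m\in Y^\flat$ such that:
\begin{enumerate}
\item $\|y_k\|\le R$, $\|w_k\|\le1/k$, and $\psi_m\to0$ weak$^*$;
\item $\psi_m(y_k)=1$ and $h_m(w_k)=0$ for $m\le k$, while $\psi_m(y_k)=0$ and $h_m(w_k)=1$ for $m>k$;
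\item $\psi_m(w_k)=h_m(y_k)=0$ for all $m,k$;
\item $\sup_m|h_m(d_k)|<\infty$ for every $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\zeta\in Y^{\flat\flat}$ with $\dist(\zeta,Y)>1$, and $R>\|\zeta\|$. We select $\psi_k,y_k,w_k$ and $g_k\in Y^\flat$ recursively. Let $F_k$ be the span of $d_j$ ($j\le k$) and $y_j,w_j$ ($j<k$).

Since $\dist(\zeta,F_k)>1$, there is $\psi_k\in\ball(F_k^\perp)$ with $\zeta(\psi_k)=1$. By Helly's lemma, some $y_k$ of norm at most $R$ agrees with $\zeta$ on $\psi_1,\dots,\psi_k,g_1,\dots,g_{k-1}$. The common kernel of these functionals is infinite dimensional, so it contains a vector $w_k\notin F_k+\R y_k$ with $\|w_k\|\le1/k$. As $\zeta\notin Y$, the vector $w_k$ lies outside the finite dimensional subspace $F_k+\R y_k+\R\zeta$ of $Y^{\flat\flat}$. Choose $g_k\in Y^\flat$ annihilating this subspace, with $g_k(w_k)=1$.

Then $g_m(y_k)=0$ and $g_m(w_k)=\delta_{mk}$ for all $m,k$, and $\psi_m(d_k)=g_m(d_k)=0$ for $m\ge k$. Properties (1)--(4) follow, with $h_m=\sum_{j<m}g_j$.
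\end{proof}

We combine this with the familiar fact that two Pauli matrices distinguish the minimal and maximal structures over the cone with a square base (see e.g.\ \cite{FNT}).

\begin{proof}[Proof of Theorem~\ref{t:reflexive}]
For reflexive $X$, use Theorem~\ref{t:criterion}(b). Otherwise, $X_h$ contains a closed separable non-reflexive subspace $Z$; take $Z=X_h$ if $X$ is separable. Write $Z=\R^3\oplus Y$ with $Y$ closed, and apply Lemma~\ref{l:james} to $Y$. Let $X^+$ consist of all $(r,s,t,y)\in Z$ for which $\|y\|\le(R+1)r$ and
\begin{equation}\label{e:cone}
|s|\le r+\psi_m(y)+h_m(y),\qquad |t|\le r+\psi_m(y)-h_m(y)\qquad(m\in\N).
\end{equation}
This is a closed wedge. Adding the inequalities \eqref{e:cone} and letting $m\to\infty$ gives $|s|+|t|\le2r$. Hence $r$ is equivalent to the norm on $X^+$, which is therefore a cone with a bounded base. It contains $(1,0,0,0)$. By (1) and (4), it contains $(r,s,t,d_k)$ for given $s,t,k$ and all large $r$. So its span is dense in $Z$.

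We claim that, for every $k$,
\begin{equation}\label{e:near}
(r,s,t,ry_k+\lambda w_k)\in X^+\quad\text{if } |s|+|t|\le2r\text{ and }\lambda=\tfrac12(|s|-|t|).
\end{equation}
The norm condition holds since $|\lambda|\le r$. For $m\le k$, both right hand sides in \eqref{e:cone} equal $2r$. For $m>k$, they equal $r+\lambda\ge|s|$ and $r-\lambda\ge|t|$. This proves the claim.

Let $\sigma_1,\sigma_2\in M_2$ be anticommuting hermitian unitaries, and set
\[
x_k=2^{-1/2}I\otimes(1,0,0,y_k)+\sigma_1\otimes(0,1,0,0)+\sigma_2\otimes(0,0,1,0).
\]
For a unit vector $\xi$ we have $|\xi^*\sigma_1\xi|+|\xi^*\sigma_2\xi|\le\sqrt2$. By \eqref{e:near}, $\delta(x_k)\le1/k$, so $(x_k)$ is almost positive.

Regard $r,s,t,\psi_m,h_m$ as functionals on $Z$, extend them to hermitian functionals on $X$, and define
\[
\Phi(x)=\tau\big(2r(x)-\sigma_1s(x)-\sigma_2t(x)\big),\qquad x\in M_2(X)_h.
\]
If $x\in P_2$, then \eqref{e:cone} yields the matrix inequalities
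\[
\pm s(x)\le(r+\psi_m+h_m)(x),\qquad \pm t(x)\le(r+\psi_m-h_m)(x).
\]
Apply \eqref{e:trace} to each of them and add. This gives $\Phi(x)\ge-2\psi_m(\tau x)$. As $\tau x\in X^+\subset Z$, the right hand side tends to $0$. Thus $\Phi\in M_2(\MIN(X)^\flat)^+$.

On the other hand, $\Phi(x_k)=\sqrt2-2<0$ for all $k$. By Lemma~\ref{l:max}, $\Phi$ is not positive in $\MAX(X^\flat)$. For $n>2$, use $x_k\oplus0$ and $\Phi\oplus0$.
\end{proof}

Local reflexivity for positive maps $E\to X_h^{\flat\flat}$ is proved in \cite[Propositions 2.7 and 2.11]{AO} when $X^+$ is generating, or when $E$ is a lattice. Our cone shows that, without generation, lattices are the only possibility.

\begin{cor}
Let $X^+$ be the cone just constructed. Suppose $E$ is a finite dimensional real space, ordered by a closed generating pointed cone, and $E$ is not a lattice. Then some positive $T:E\to X_h^{\flat\flat}$ is not a point-weak$^*$ limit of positive maps $E\to X_h$.
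\end{cor}

\begin{proof}
The space $E^\flat$ fails the Riesz interpolation property, since otherwise its dual $E$ would be a lattice \cite{AT}. So there are $a_1,a_2\le b_1,b_2$ in $E^\flat$ with no element between the two pairs. Translating so that the sum of all four is zero, we may write $a_{1,2}=-\rho\pm\alpha$ and $b_{1,2}=\rho\pm\beta$. Then $|\alpha|+|\beta|\le2\rho$ pointwise on $E^+$.

Let $y_\infty$ be a weak$^*$ cluster point of $(y_k)$. By \eqref{e:near}, the map $Te=(\rho(e),\alpha(e),\beta(e),\rho(e)y_\infty)$ is positive. Let $\mathcal S$ be the set of $(\rho',\alpha',\beta')\in(E^\flat)^3$ for which some $h$ satisfies $-\rho'\pm\alpha'\le h\le\rho'\pm\beta'$. It is closed, because the cone of $E^\flat$ is normal, and it does not contain $(\rho,\alpha,\beta)$. If $U:E\to X_h$ is positive, then $U(E)\subset Z$, and \eqref{e:cone} gives $((r+\psi_m)U,sU,tU)\in\mathcal S$ for all $m$. Hence $(rU,sU,tU)\in\mathcal S$, and such maps $U$ cannot converge to $T$.
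\end{proof}

\section{Generation of minimal structures}\label{s:gen}

\begin{defn}
For an ordered Banach space $X$, let $D(X)$ be the infimum of those $C$ for which every finite subset of $\ball(X_h)$ has an upper bound in $X_h$ of norm at most $C$.
\end{defn}

A Banach lattice has $D(X)<\infty$ exactly when it is lattice isomorphic to an AM-space \cite[Theorem 2.1.12]{MN}. Recall that $X$ is \emph{B-convex} if it does not contain the spaces $\ell_1^d$ uniformly. All uniformly convex spaces are B-convex.

\begin{thm}\label{t:Bconvex}
Suppose $X$ is a B-convex ordered Banach space. Then $\MIN(X)$ is matricial generating if and only if $D(X)<\infty$.
\end{thm}

For $x_1,\dots,x_d\in X$ put
\[
w(x_1,\dots,x_d)=\sup_{z\in\C^d,\,|z|_2\le1}\Big\|\sum_iz_ix_i\Big\|
=\sup_{f\in\ball(X^\flat)}\Big(\sum_i|f(x_i)|^2\Big)^{1/2}.
\]
Testing against anticommuting matrices, as in part (2) below, is an idea from \cite{Pau} and \cite[Section 9]{AO}.

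\begin{lem}\label{l:spin}
Let $X$ be any ordered Banach space, and $\gamma=\gamma(\MIN(X))$.
\begin{enumerate}
\item $\gamma\le D(X)$.
\item If $\gamma<\infty$, $x_1,\dots,x_d\in X_h$ and $\vr>0$, then there is $y\in X_h$ such that $y\ge\pm x_i$ for all $i$, and $\|y\|\le\sqrt2\,\gamma\,w(x_1,\dots,x_d)+\vr$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x\in M_n(\MIN(X))_h$ have norm at most $1$. The vectors $\pm\xi^*x\xi$, with $|\xi|_2=1$, belong to the unit ball of a finite dimensional subspace of $X_h$. That ball is contained in the convex hull of finitely many vectors of norm at most $1+\vr$. Any upper bound $y$ of those vectors satisfies $I\otimes y\ge\pm x$, and $\|I\otimes y\|=\|y\|$.

(2) Take anticommuting hermitian unitary matrices $U_1,\dots,U_d$. Then $\tau(U_iU_j)=\delta_{ij}$, and $\|\sum z_iU_i\|=|z|_2$ for real $z$. For complex $z$ this norm is at most $\sqrt2|z|_2$. Thus $x=\sum U_i\otimes x_i$ has norm at most $\sqrt2\,w(x_1,\dots,x_d)$. Choose $v\ge\pm x$ with $\|v\|\le\gamma\|x\|+\vr$, and let $y=\tau v$. For $f\in X^{\flat+}$, \eqref{e:trace} gives $f(y)\ge\pm\tau(U_if(x))=\pm f(x_i)$. As $X^+$ is closed, $y\ge\pm x_i$.
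\end{proof}

To pass from weakly $2$-summable families to bounded ones, we use Banach space geometry. For an operator $u$ on the real space $\ell_2^d$, let $\ell(u)=(\E\|\sum g_iue_i\|^2)^{1/2}$, where the $g_i$ are independent standard Gaussians. This does not depend on the orthonormal basis $(e_i)$, and $\|u\|\le\ell(u)$. If a real space $Z$ is B-convex, then so is $Z^\flat$, and there are finite constants $q,c,K$ with the following properties.
\begin{enumerate}
\item[(A)] Every $u:\ell_2^d\to Z$, and every $u:\ell_2^d\to Z^\flat$, satisfies $(\sum\|ue_i\|^q)^{1/q}\le c\,\ell(u)$.
\item[(B)] For every $u:\ell_2^d\to Z^\flat$ there is $v:\ell_2^d\to Z$ such that $\ell(v)\le K$ and $\sum\langle ue_i,ve_i\rangle=\ell(u)$.
\end{enumerate}
Here (A) is finite cotype, and (B) is Pisier's theorem that B-convex spaces are K-convex \cite{PisK}, in its trace duality form. See \cite[Chapters 12 and 13]{DJT} and \cite[Chapters 2 and 3]{PisV}.

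\begin{lem}\label{l:key}
Suppose $X$ is B-convex and $\gamma=\gamma(\MIN(X))<\infty$. There is a constant $B$ such that, for all $d$ and all norm one $f_1,\dots,f_d\in X^{\flat+}$, the operator $u:e_i\mapsto f_i$ satisfies
\[
\ell(u)\le\frac16\Big\|\sum_if_i\Big\|+B .
\]
\end{lem}

\begin{proof}
Put $Z=X_h$ and $s=\|\sum f_i\|$. Any $T:\ell_2^d\to Z$ has $w(Te_1,\dots,Te_d)\le\sqrt2\|T\|$. So Lemma~\ref{l:spin}(2) gives
\begin{equation}\label{e:test}
\sum_i\langle f_i,Te_i\rangle\le2\gamma\|T\|s .
\end{equation}
If $z\in\ball(Z)$ and $y\ge\pm z$, then $\sum f_i(z)^2\le\sum|f_i(z)|\le s\|y\|$. Consequently $\|u\|^2\le\gamma s$.

Take $v$ from (B). Choose an orthonormal basis $(h_j)$ of $\ell_2^d$ successively, so that $h_j$ maximizes $\|vh\|$ among unit vectors orthogonal to $h_1,\dots,h_{j-1}$. The numbers $\|vh_j\|$ are nonincreasing, so (A) gives $\|vh_j\|\le cKj^{-1/q}$. Fix $k\in\N$, independent of $d$, with $2\gamma cKk^{-1/q}\le1/12$. Let $P$ be the orthogonal projection onto the span of $\{h_j:j\le\min(k,d)\}$. Then $\|v(I-P)\|\le cKk^{-1/q}$. Using \eqref{e:test}, and computing the trace of $u^\flat vP$ in the basis $(h_j)$, we obtain
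\begin{align*}
\ell(u)&=\sum_i\langle f_i,v(I-P)e_i\rangle+\sum_{j\le\min(k,d)}\langle uh_j,vh_j\rangle\\
&\le\frac s{12}+kK\sqrt{\gamma s}\le\frac s6+3k^2K^2\gamma .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Bconvex}]
One direction is Lemma~\ref{l:spin}(1). For the other, take $B$ from Lemma~\ref{l:key}, and fix $d$ with $d^{1/q}\ge c(2B+1)$. We claim that
\begin{equation}\label{e:additive}
\sum_j\|\phi_j\|\le\frac d3\Big\|\sum_j\phi_j\Big\|\qquad\text{for all }\phi_1,\dots,\phi_m\in X^{\flat+}.
\end{equation}
We may assume that $\phi_j\ne0$ and $\sum\|\phi_j\|=1$. Put $\phi=\sum\phi_j$. Let $f_1,\dots,f_d$ be independent random functionals, each equal to $\phi_j/\|\phi_j\|$ with probability $\|\phi_j\|$. Their mean is $\phi$. Let $u:e_i\mapsto f_i$, and let $\epsilon_i$ be independent random signs. Symmetrization and the comparison of signs with Gaussians give
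\[
\E\Big\|\sum_if_i\Big\|\le d\|\phi\|+2\,\E\Big\|\sum_i\epsilon_if_i\Big\|\le d\|\phi\|+3\,\E\ell(u).
\]
By Lemma~\ref{l:key}, $\E\ell(u)\le d\|\phi\|/6+\E\ell(u)/2+B$. On the other hand, (A) gives $\ell(u)\ge d^{1/q}/c\ge2B+1$. Therefore
\[
2B+1\le\E\ell(u)\le d\|\phi\|/3+2B,
\]
which proves \eqref{e:additive}.

Now let $x_1,\dots,x_m\in\ball(X_h)$. The convex set $\{(y-x_j)_{j=1}^m:y\in X_h,\ \|y\|\le d/3\}$ is at distance zero from $(X^+)^m$. Otherwise separation would produce $\phi_j\in X^{\flat+}$ with $\frac d3\|\sum\phi_j\|<\sum\phi_j(x_j)$, contrary to \eqref{e:additive}. Thus we can find $y$ of norm at most $d/3$, and arbitrarily small $z_j\in X_h$, such that $y+z_j\ge x_j$. Generation provides correspondingly small $z_j'\ge\pm z_j$. Then $y+\sum_jz_j'$ dominates every $x_j$. Hence $D(X)\le d/3$.
\end{proof}

\begin{cor}
Suppose $X$ is a B-convex ordered Banach space.
\begin{enumerate}
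\item $\MAX(X)$ is matricial normal if and only if some $f\in X_h^\flat$ satisfies $f(x)\ge\|x\|$ for all $x\in X^+$.
\item If $X$ is also reflexive, then $\MIN(X)$ is matricial generating if and only if $X^+$ has an interior point in $X_h$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{e:maxdual} and Theorem~\ref{t:level}, $\nu(\MAX(X))=\gamma(\MIN(X^\flat))$. This is finite exactly when $D(X^\flat)<\infty$. By weak$^*$ compactness, the latter means that a single $f$ dominates $\ball(X_h^\flat)$, which is the condition in (1). In (2), weak compactness shows that $D(X)<\infty$ if and only if a single element dominates $\ball(X_h)$. Such an element exists if and only if $X^+$ has an interior point.
\end{proof}

The corollary applies, for instance, to every closed wedge in a commutative or non-commutative $L_p$-space, $1<p<\infty$. For $p=\infty$ the conclusion of Theorem~\ref{t:Bconvex} is false.

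\begin{prop}\label{p:counter}
Let $X=L_\infty(\{-1,1\}^\N)$, let $r_i$ be the coordinate functions, and write $\hat x(i)=\int xr_i$. Order $X$ by the cone
\[
X^+=\{x: x\ge0\text{ a.e., and }\hat x(i)\ge0\text{ for all }i\}.
\]
Then $\MIN(X)$ is $1$-matricial normal and matricial generating, but $D(X)=\infty$.
\end{prop}

\begin{proof}
The space $M_n(\MIN(X))$ is $L_\infty(M_n)$ with its usual norm. An element $x$ is positive if and only if it is positive semidefinite a.e., and all the matrices $\hat x(i)$ are positive semidefinite. These cones are smaller than the usual ones, which gives normality.

For generation we use the dual form of the non-commutative Khintchine inequality \cite{LPP}, with the constant from \cite{HM}. It states that, if $a_i\in M_n$ satisfy $\sum a_i^*a_i\le I$ and $\sum a_ia_i^*\le I$, then some $y\in L_\infty(M_n)$ has $\|y\|\le\sqrt3$ and $\hat y(i)=a_i$ for all $i$. (Infinite sequences are handled by weak$^*$ compactness.)

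Let $x=x^*$ and $\|x\|\le1$. By Bessel's inequality, $\sum\hat x(i)^2\le I$. Hence there is $y$ with $\|y\|\le\sqrt3$ and $\hat y(i)=|\hat x(i)|$. Replacing $y$ by $(y+y^*)/2$, we make it hermitian. Put $v=y+(1+\sqrt3)I$. Then $v\pm x$ is positive semidefinite a.e., and has coefficients $|\hat x(i)|\pm\hat x(i)\ge0$. So $\gamma(\MIN(X))\le1+2\sqrt3$.

Finally, if $y-r_i\in X^+$ for $1\le i\le d$, then $\hat y(i)\ge1$ for these $i$. Therefore $\|y\|\ge\sqrt d$.
\end{proof}

\begin{rmk}
Suppose a real Banach space $Z$ is not B-convex. Then $Z^\flat$ contains the spaces $\ell_1^d$ uniformly, so there are uniformly open contractions $Q_d$ from $Z$ onto $\ell_\infty^d$. For a free ultrafilter $\mathcal U$ on $\N$, the map $(z_d)\mapsto(\lim_{\mathcal U}(Q_dz_d)(i))_i$ takes the ultrapower of $Z$ onto $\ell_\infty$, which is isomorphic to $L_\infty$. The finiteness of $\gamma(\MIN(X))$ and of $D(X)$ is preserved by renorming. Thus Theorem~\ref{t:Bconvex} extends to no larger class of Banach spaces that is stable under quotients and ultrapowers.
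\end{rmk}

\section{Sharp constants for Banach lattices}\label{s:lattice}

Let $X$ be a complex Banach lattice. Then $D(X)$ is the supremum of $\|\bigvee x_i\|$ over finite families in $\ball(X)\cap X^+$. Define
\[
\rho_n(X)=\sup\Big\{\Big\|\Big(\sum_{i=1}^n|x_i|^2\Big)^{1/2}\Big\|:w(x_1,\dots,x_n)\le1\Big\}.
\]
For $\eta$ uniformly distributed on the unit sphere of $\C^n$ and $1\le p<\infty$, let
\[
\kappa_{n,p}=(\E|\eta_1|^p)^{-1/p}=\left(\frac{\Gamma(n+p/2)}{\Gamma(n)\,\Gamma(1+p/2)}\right)^{1/p}.
\]
In particular, $\kappa_{n,2}=\sqrt n$ and $\kappa_{n,1}\sim2\sqrt{n/\pi}$.

\begin{thm}\label{t:lattice}
Suppose $X$ is a Banach lattice, and $n\in\N$.
\begin{enumerate}
\item $\rho_n(X)/12\le\gamma_n(\MIN(X))\le\rho_n(X)\le\kappa_{n,1}$.
\item $\gamma_n(\MIN(L_p[0,1]))=\kappa_{n,p}$ for $1\le p<\infty$.
\item $\sqrt{D(X)/2}\le\gamma(\MIN(X))\le D(X)$. In each of these two inequalities, the constant and the exponent are optimal.
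\end{enumerate}
\end{thm}

Thus $L_1$ is extremal among lattices on every level. The constants grow at most like $\sqrt n$, whereas Theorem~\ref{t:range} allows linear growth for general spaces. Since $\nu_n(\MAX(X))=\gamma_n(\MIN(X^\flat))$, the theorem also describes the normality constants of maximal structures.

Any finitely many elements of $X$ lie in a principal ideal, which we identify with a space $C(K)$ continuously embedded into $X$ \cite[Section 2.1]{MN}. A matrix over this ideal is a function $K\to M_n$, and is positive in $\MIN(X)$ exactly when it is pointwise positive semidefinite. The expressions $|x|=(x^*x)^{1/2}\in M_n(X)$ and $|x\xi|_2\in X$ are computed pointwise. By Krivine's functional calculus, they do not depend on the ideal. Expectations below are Bochner integrals in $C(K)$.

\begin{lem}\label{l:modulus}
We have $\gamma_n(\MIN(X))\le\rho_n(X)$. Moreover, every $x\in M_n(\MIN(X))$ satisfies $\big\|\tau|x|\big\|\le\gamma_n(\MIN(X))\|x\|$.
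\end{lem}

\begin{proof}
We have $x\prec(|x^*|,|x|)$. For unit vectors $\xi,\eta$, the inequality $\big|\eta^*|x|\xi\big|\le|x\xi|_2$ holds pointwise. The $n$ coordinates of $x\xi$ have $w\le\|x\|$. So the norm of $|x|$ in $M_n(\MIN(X))$ is at most $\rho_n(X)\|x\|$, and likewise for $|x^*|$.

If $x\prec(x_1,x_2)$, write $x=W|x|$ at a point of $K$, with $W$ unitary. Compressing the block matrix by the column with entries $W,-I$ gives $2|x|\le W^*x_1W+x_2$ at that point. Hence $2\tau|x|\le\tau x_1+\tau x_2$ in $X$, and $\big\|\tau|x|\big\|\le\|x_1\|\vee\|x_2\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lattice}]
Write $\gamma_n=\gamma_n(\MIN(X))$ and $\gamma=\gamma(\MIN(X))$.

(1) Suppose $w(x_1,\dots,x_n)\le1$, and let $S=(\sum|x_i|^2)^{1/2}$. By unitary invariance, we have pointwise
\begin{equation}\label{e:sphere}
S^p=\kappa_{n,p}^p\,\E\Big|\sum_i\eta_ix_i\Big|^p .
\end{equation}
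With $p=1$, the triangle inequality gives $\rho_n(X)\le\kappa_{n,1}$.

For the lower estimate, let $G_1,\dots,G_n$ be $n\times n$ matrices whose entries are all independent standard complex Gaussians. Put $x=\sum G_i\otimes x_i$. Then $\|x\|\le N$, where $N$ is the supremum of $|\sum_iz_i\eta^*G_i\xi|$ over unit vectors $z,\xi,\eta\in\C^n$. The unit sphere has a $1/6$-net with at most $13^{2n}$ points, and $N$ is at most twice the maximum over triples from this net. The largest of $m$ squared moduli of standard complex Gaussians has mean at most $1+\log m$. Hence
\[
\E N\le2(1+6n\log13)^{1/2}\le8.2\sqrt n .
\]
Further, $\E\tau|G_1|^2=n$ and $\E\tau|G_1|^4=2n^2$, so H\"older's inequality gives $\E\tau|G_1|\ge\sqrt{n/2}$. At each point of $K$, $x$ is distributed as $SG_1$. Thus $\E\tau|x|\ge\sqrt{n/2}\,S$, and Lemma~\ref{l:modulus} yields
\[
\sqrt{n/2}\,\|S\|\le\E\big\|\tau|x|\big\|\le8.2\sqrt n\,\gamma_n .
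\]
Therefore $\|S\|\le12\gamma_n$.

(2) Integrating \eqref{e:sphere} gives $\rho_n(L_p)\le\kappa_{n,p}$. For the converse, realize $L_p[0,1]$ as the $L_p$-space of the Haar measure on the unitary group $U(n)$, and let $x(g)=g$. For unit vectors $\xi,\eta$, the function $\eta^*x\xi$ has norm $1/\kappa_{n,p}$. So $\|x\|=1/\kappa_{n,p}$, while $\tau|x|=\mathbf 1$. Now apply Lemma~\ref{l:modulus}.

(3) The upper estimate is Lemma~\ref{l:spin}(1). For the lower one, assume $\gamma<\infty$. By Theorem~\ref{t:criterion}(a) and \eqref{e:maxdual}, $\MIN(X)^{\flat\flat}=\MIN(X^{\flat\flat})$. Theorem~\ref{t:level} then gives $\gamma(\MIN(X^{\flat\flat}))=\gamma$.

Let $x_1,\dots,x_d\in\ball(X)\cap X^+$. Since $X^{\flat\flat}$ is Dedekind complete, we can write $\bigvee x_i=\sum z_i$ there, with disjoint $z_i$ satisfying $0\le z_i\le x_i$. An upper bound of disjoint positive elements dominates their sum. So we may apply Lemma~\ref{l:spin}(2) first to $(z_i)$, and then to each family $(|a_i|z_i)$:
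\[
\Big\|\sum_iz_i\Big\|\le\sqrt2\,\gamma\sup_{|a|_2\le1}\Big\|\sum_i|a_i|z_i\Big\|
\le2\gamma^2\sup_{|a|_2,|b|_2\le1}\Big\|\sum_i|a_ib_i|z_i\Big\|\le2\gamma^2 .
\]
Thus $D(X)\le2\gamma^2$. This step is a quantitative form of the lemma of Cartwright and Lotz \cite[Lemma 4]{CL} used in \cite{AO}.

It remains to check optimality. For $X=\C$ we have $\gamma=D(X)=1$. The space $\ell_1^2$ has a unique operator space structure \cite{Pau}, and positivity in $\MIN(\ell_1^2)$ is coordinatewise. So $\MIN(\ell_1^2)$ is the dual of the $C^*$-algebra $\ell_\infty^2$, and Theorem~\ref{t:level} gives $\gamma=1$, while $D(\ell_1^2)=2$. Hence both constants are attained.

For the exponents, consider $\ell_2^d$ and $\ell_1^d$. We have $D(\ell_2^d)=\sqrt d$, and Lemma~\ref{l:spin}(2), applied to the unit vectors, gives $\gamma(\MIN(\ell_2^d))\ge\sqrt{d/2}$. Next, $D(\ell_1^d)=d$. Given $x_1,\dots,x_n\in\ell_1^d$, put $h_j=(x_i(j))_i\in\C^n$. Then
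\[
\sum_j|h_j|_2\le\sqrt d\,\Big(\sum_j|h_j|_2^2\Big)^{1/2}\le\sqrt d\,\max_{\pm}\Big|\sum_j\pm h_j\Big|_2\le\sqrt d\,w(x_1,\dots,x_n).
\]
So $\rho_n(\ell_1^d)\le\sqrt d$ for all $n$, and $\gamma(\MIN(\ell_1^d))\le\sqrt d$.
\end{proof}

\end{document}
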